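\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\cost}{cost}

\title{A $(4/3+\eps)$-Approximation for Sorting by Reversals via Opposite Cycle Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the comparison of genomes, a basic task is to sort a permutation with as few reversals as possible.
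This task is NP-hard, and the best approximation ratio known for it has been $11/8$ since 2002.
We show that this ratio can be beaten: for every fixed $\eps>0$, there is a deterministic polynomial-time $(4/3+\eps)$-approximation algorithm.
The algorithm packs short alternating cycles in the breakpoint graph.
Its main ingredient is that the shortest cycles lying across a given packing are covered by just two other packings, so that arbitrarily large exchanges with them can be optimized by minimum cuts.
We also obtain the same ratio for the breakpoint graph decomposition problem.
\end{abstract}

\section{Introduction}

Related species often carry the same genes in different orders, and the study of genome rearrangements asks how many mutations are needed to explain the difference.
In the classical model, a genome is a permutation and a mutation is a \emph{reversal} of a contiguous segment.
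If the orientation of every gene is known, a shortest sequence of reversals can be found in polynomial time \cite{HP99}.
Without orientations, the problem is known as (unsigned) \emph{sorting by reversals}.
It is NP-hard \cite{Cap99} and APX-hard \cite{BK99}.

The approximation ratio for this problem fell quickly at first.
Kececioglu and Sankoff \cite{KS95} achieved $2$, Bafna and Pevzner \cite{BP96} achieved $7/4$, and Christie \cite{Chr98} achieved $3/2$.
In 2002, Berman, Hannenhalli, and Karpinski \cite{BHK02} reached $11/8$.
This is still the bound quoted in later work such as \cite{Lab20}, and to our knowledge it has remained open whether any smaller ratio is possible in polynomial time.

In this paper, we answer this question in the affirmative.
Our problem parallels the treatment of exchange distances by Igarashi, Kamiyama, Suksompong, and Yuen \cite{IKSY24} in fair division.
They express the number of exchanges needed between two allocations as the number of edges of a multigraph minus the size of its largest partition into cycles.
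They then prove this quantity hard to compute using tori, adapted from Holyer \cite{Hol81}, that have exactly two partitions into shortest cycles: a choice at one vertex propagates through the whole torus.
The analogous cycle formula is a classical lower bound on the reversal distance \cite{BP96}.
Our algorithm exploits a similar two-state behavior in the breakpoint graph.
A local search can be stuck in the wrong state on a large region, but the same rigidity that traps it also determines the other state.
We can therefore compute the other state, and decide by a minimum cut where to switch to it.

The work closest to ours is that of Berman et al.\ \cite{BHK02}, from which we take the plan of packing cycles with two or three black edges by repeated improvements.
The underlying \emph{breakpoint graph decomposition} problem has also been studied in its own right \cite{CR02,LJ04} and in connection with double-cut-and-joins \cite{Che13} and translocations \cite{PZJ20}.
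For double-cut-and-joins, Jiang et al.\ \cite{JPQSZ18} reached $4/3+\eps$ with a randomized fixed-parameter algorithm, whose running time is not polynomial.
We use two further known ideas: improvements of logarithmic size, due to Berman and F\"urer \cite{BF94}, and the removal of neutral exchanges in layers, which goes back to Hurkens and Schrijver \cite{HS89}.

\subsection{Our Contributions}

\begin{table}[t]
\centering
\begin{tabular}{c||c|c|c|c|c}
reference & \cite{KS95} & \cite{BP96} & \cite{Chr98} & \cite{BHK02} & Theorem~\ref{thm:main}\\ \hline
ratio & $2$ & $7/4$ & $3/2$ & $11/8$ & $4/3+\eps$
\end{tabular}
\caption{Polynomial-time approximation ratios for unsigned sorting by reversals.}
\label{tab:results}
\end{table}

Our main result is a deterministic polynomial-time $(4/3+\eps)$-approximation algorithm for sorting by reversals; see Table~\ref{tab:results}.
The definitions are given in Section~\ref{sec:prelim}.

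In Section~\ref{sec:packing}, we study cycle packings.
Suppose that some packing has $c_2$ cycles with two black edges and $c_3$ cycles with three.
We find a packing with $\frac23c_2+\frac13c_3$ cycles, up to a small error (Theorem~\ref{thm:packing}).
For comparison, the ratio $11/8$ corresponds to $\frac58c_2+\frac14c_3$.
This yields the ratio $4/3+\eps$ for breakpoint graph decomposition (Corollary~\ref{cor:bgd}).

In Section~\ref{sec:reversals}, we pass from cycles to reversals.
Here certain configurations, known as hurdles, require extra reversals.
We show that after forbidding an explicit set of cycles, these extra reversals can be paid for within the same ratio (Theorem~\ref{thm:main}).
The only substantial result that we use without proof is the Hannenhalli--Pevzner theorem, stated as Theorem~\ref{thm:hp}.

\section{Preliminaries}\label{sec:prelim}

We consider loopless multigraphs whose edges are black or grey.
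Such a graph is \emph{balanced} if every vertex has equally many black and grey edges, and at most two of each.
A \emph{corner} at a vertex is a pair consisting of a black edge and a grey edge at that vertex.
A \emph{cycle} is a closed trail whose edges alternate in color; it may repeat vertices but not edges.
Its corners are its pairs of consecutive edges, and it is a \emph{$k$-cycle} if it has $k$ black edges.
A \emph{packing} is a set of edge-disjoint cycles, and a \emph{partition} is a packing that uses every edge.
Choosing a partition of a balanced graph amounts to pairing up the edges at each vertex into corners.
In particular, every packing extends to a partition.

Let $\pi=(\pi_1,\dots,\pi_n)$ be a permutation of $\{1,\dots,n\}$, and put $m=n+1$, $\pi_0=0$, and $\pi_m=m$.
A \emph{reversal} reverses a segment $\pi_i,\dots,\pi_j$ with $1\le i\le j\le n$.
The \emph{distance} $d(\pi)$ is the least number of reversals that sort $\pi$.
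The \emph{breakpoint graph} of $\pi$ has vertices $0,\dots,m$, black edges $\{\pi_{i-1},\pi_i\}$, and grey edges $\{i-1,i\}$, for $1\le i\le m$.
It is balanced.
A black edge together with a parallel grey edge is an \emph{adjacency}, and the other black edges are \emph{breakpoints}.
As a reversal changes at most two black edges, there are at most $2d(\pi)$ breakpoints.

A \emph{signing} $s$ gives a sign to each element, with $0$ and $m$ positive.
At a positive element $x$, we pair the black edge on its left with the grey edge to $x-1$, and the black edge on its right with the grey edge to $x+1$.
At a negative element we use the other pairing.
This identifies signings with partitions of the breakpoint graph.
If an edge set $F$ is a union of cycles of $s$, then $\cost_s(F)$ is its number of black edges minus its number of cycles.
We write $\cost(s)$ when $F$ is the whole graph.

Let $d(s)$ be the least number of \emph{signed} reversals, which also negate the reversed elements, that sort $\pi$ and make all signs positive.
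Any such sequence sorts $\pi$.
Conversely, a sequence that sorts $\pi$ also sorts the signing whose negative elements are those reversed an odd number of times.
Hence $d(\pi)=\min_s d(s)$.

\section{Packing Short Cycles}\label{sec:packing}

In this section, $G$ is any \emph{simple} balanced graph with $m\ge2$ black edges.
It has no $1$-cycles, and each $2$-cycle has four distinct vertices.
We call $2$-cycles and $3$-cycles \emph{short}, and give them weights $w=2$ and $w=1$, respectively.
The weight of a set of cycles is the sum of their weights.

\begin{theorem}\label{thm:packing}
Fix $\eps>0$.
Given $G$ and a family $\cF$ of short cycles, one can compute in polynomial time a packing $\cA\subseteq\cF$ such that $|\cA|\ge w(\cO)/3-\eps m$ for every packing $\cO\subseteq\cF$.
\end{theorem}

Before proving the theorem, we record the form in which it will be used.
When nothing is forbidden, the problem below is breakpoint graph decomposition.

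\begin{corollary}\label{cor:bgd}
Fix $\eps>0$.
Let $G$ and a set of forbidden $3$-cycles be given, and let $\delta$ be the minimum of $m-|\cA|$ over all packings $\cA$ without forbidden cycles.
Such a packing with $m-|\cA|\le(4/3+\eps)\delta$ can be computed in polynomial time.
\end{corollary}

\begin{proof}
Let an optimal packing contain $c_2$ $2$-cycles and $c_3$ $3$-cycles.
It has at most $(m-2c_2-3c_3)/4$ other cycles, so $\frac43\delta\ge m-(2c_2+c_3)/3$.
Also, $\delta\ge m/2$.
It now suffices to apply Theorem~\ref{thm:packing}, with $\eps/2$, to the short cycles that are not forbidden.
\end{proof}

\subsection{Opposite Packings}

Fix a packing $\cA\subseteq\cF$, and call the edges of its cycles \emph{covered}.
A corner is \emph{shared} if it is a corner of a cycle of $\cA$, \emph{free} if neither of its edges is covered, and \emph{crossed} otherwise.
A $2$-cycle of $\cF$ is \emph{opposite} if all four of its corners are crossed.
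It is a \emph{bend} if three are crossed and one is free; then exactly the two edges of the free corner are uncovered.
A $2$-cycle of $\cF$ with at least two covered edges has at most one free corner.
Hence it is opposite, is a bend, or has a shared corner.

For an example, take a square grid with black rows and grey columns.
If $\cA$ consists of the dark squares of a checkerboard, then the opposite cycles are the light squares.
The next lemma shows that this picture almost persists for arbitrary $G$ and $\cA$.

\begin{lemma}\label{lem:opposite}
One can compute in polynomial time two packings $\cX_1,\cX_2\subseteq\cF$ such that every opposite cycle belongs to both, and every bend belongs to one of them.
\end{lemma}

\begin{proof}
We first show that distinct crossed corners at a vertex $v$ have no common edge.
If there is a crossed corner at $v$, then $\cA$ has a corner $\{e,f\}$ at $v$, and $v$ has two further edges $e',f'$, where $e,e'$ are black.
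The corner $\{e',f'\}$ is shared or free.
Thus the crossed corners at $v$ are $\{e,f'\}$ and $\{e',f\}$.

Now let $C\ne C'$ have a common edge, where each is opposite or a bend.
As $G$ is simple, they have at most two common edges.
Take a maximal path of common edges.
At each of its two ends, $C$ and $C'$ have different corners with a common edge, so one of these corners is free.
Hence both cycles are bends, and their free corners are at different ends of the path.
The path has no middle vertex, since the corner there would also be free.
So it is a single uncovered edge.

It follows that opposite cycles conflict with none of these cycles, that bends conflict only on uncovered edges, and that an uncovered edge lies in at most two bends.
A bend has one uncovered edge of each color.
The conflict graph of the bends is therefore a union of two matchings, and is bipartite.
Adding the opposite cycles to each of its two classes gives $\cX_1$ and $\cX_2$.
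\end{proof}

\subsection{The Local Search}

For a packing $\cZ\subseteq\cF$, let $N(\cZ)$ be the set of its \emph{neighbors}, that is, the cycles of $\cA$ that have an edge in common with a cycle of $\cZ$.
The \emph{slack} of $\cZ$ is
\[
\slk(\cZ)=w(N(\cZ))-w(\cZ).
\]
If $\slk(\cZ)<0$, then $(\cA\setminus N(\cZ))\cup\cZ$ is a packing of larger weight than $\cA$.
Set
\[
K=\lceil 6/\eps\rceil,\qquad r=\lceil K\log_2 m\rceil,\qquad z_0=0,\qquad z_{i+1}=500K^2(1+6z_i),
\]
and let $L=8z_K^2+(4r+2)(1+6z_K)$.
For fixed $\eps$, we have $L=O(\log m)$.

The algorithm starts with $\cA=\varnothing$.
It performs the above exchange as long as there is a packing $\cZ\subseteq\cF$ of negative slack such that
\begin{enumerate}[(i)]
\item $|\cZ|\le L$, or
\item $\cZ\subseteq\cX_1$ or $\cZ\subseteq\cX_2$, where $\cX_1,\cX_2$ are computed for the current $\cA$.
\end{enumerate}

Since $w(\cA)\le m$, there are at most $m$ exchanges.
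For (i), join two cycles of $\cF$ if they have a common neighbor.
Each edge of $G$ lies in a bounded number of short cycles, so this graph has bounded degree, and its connected sets of size at most $L$ can be listed in time $m2^{O(L)}$.
Checking these sets suffices, as slack is additive over the connected components of $\cZ$.
For (ii), every subset of $\cX_i$ is a packing, so minimizing the slack is a maximum closure problem, which is solved by one minimum cut \cite{Pic76}.
The running time is thus polynomial.

From now on, $\cA$ is the output of the algorithm and $\cO\subseteq\cF$ is an arbitrary packing.
For a $2$-cycle $C$, let $h(C)=1$ if $C$ is opposite, $h(C)=1/2$ if $C$ is a bend, and $h(C)=0$ otherwise.
For every set $\cY$ of $2$-cycles in $\cO$, rule (ii) gives $2|\cY\cap\cX_i|\le w(N(\cY))$ for $i=1,2$.
Averaging, we obtain
\begin{equation}\label{eq:cut}
\sum_{C\in\cY}h(C)\le \tfrac12\,w(N(\cY)).
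\end{equation}

\subsection{Neutral Exchanges}

We begin the analysis by setting aside the part of $\cO$ that can be exchanged into $\cA$ in small steps without a change of weight.
Given $\cD\subseteq\cO$, we call the cycles of $N(\cD)$ \emph{dead}.
The other cycles of $\cA$, and their edges, are \emph{live}.
Write $N^*(\cZ)$ for the set of live neighbors of $\cZ$, and let $\slk^*(\cZ)=w(N^*(\cZ))-w(\cZ)$.

\begin{lemma}\label{lem:peel}
There are disjoint sets $\cD,\cR\subseteq\cO$, which together omit at most $m/K$ cycles of $\cO$, such that $\slk(\cD)=0$ and every non-empty $\cZ\subseteq\cR$ satisfies
\begin{enumerate}[(a)]
\item $\slk^*(\cZ)\ge1$ if $|\cZ|\le500K^2$, and
\item $\slk^*(\cZ)\ge0$ if $|\cZ|\le4r+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subset of $\cO$ \emph{tight} if its slack is zero.
We claim that any union of tight sets, each of size at most $z_K$, is tight.
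We use induction on the number of sets, and add a set $\cZ$ to a union $\cW$.
Slack is submodular, so rule (i) gives
\[
\slk(\cW\cup\cZ)\le\slk(\cW)+\slk(\cZ)-\slk(\cW\cap\cZ)\le0.
\]
For the other direction, choose at most $7z_K$ of the sets forming $\cW$ whose union $\cW_0$ satisfies $\cW_0\supseteq\cW\cap\cZ$ and $N(\cW_0)\supseteq N(\cW)\cap N(\cZ)$.
Adding $\cZ$ changes the slacks of $\cW$ and $\cW_0$ by the same amount, and both sets are tight by induction.
Since $|\cW_0\cup\cZ|\le L$, we get $\slk(\cW\cup\cZ)=\slk(\cW_0\cup\cZ)\ge0$.
This proves the claim.

Let $\cD_i$ be the union of all tight sets of size at most $z_i$.
These sets increase with $i$, so $|\cD_{i+1}\setminus\cD_i|\le m/K$ for some $i<K$.
Put $\cD=\cD_i$ and $\cR=\cO\setminus\cD_{i+1}$.
By the claim, $\cD$ is tight.

Let $\cZ$ be as in (a) or (b).
Each dead neighbor of $\cZ$ is a neighbor of a tight set of size at most $z_i$.
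Choose one such set for each, and let $\cW\subseteq\cD$ be their union.
Then $\slk(\cW\cup\cZ)=\slk^*(\cZ)$ and $|\cW\cup\cZ|\le(1+6z_i)|\cZ|\le L$, so $\slk^*(\cZ)\ge0$.
In case (a), equality would make $\cW\cup\cZ$ a tight set of size at most $z_{i+1}$, which contradicts $\cZ\subseteq\cR$.
\end{proof}

For $C\in\cR$, let $\ell(C)$ be its number of live edges.
By Lemma~\ref{lem:peel}(a), we have $\ell(C)\ge1$, and every $2$-cycle in $\cR$ has at least two live neighbors.
A \emph{side} of such a $2$-cycle is a maximal path of its live edges whose inner corners are all shared.
Each side lies in a single live cycle, so there are two, three, or four sides.
We call the $2$-cycle \emph{thin} if it has two sides, and \emph{thick} otherwise.

Let $\Gamma$ be the multigraph whose vertices are the live cycles and whose edges are the thin cycles, each joining its two live neighbors.
Its maximum degree is at most $6$.

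We shall twice use the following \emph{splitting} of a graph of maximum degree at most $6$ into connected parts.
A connected component with fewer than $K$ vertices is one part.
Any other connected component is divided into parts with between $K$ and $7K$ vertices.
To do so, root a spanning tree, repeatedly cut off a lowest subtree with at least $K$ vertices, and add the final remainder to the last part.

\begin{lemma}\label{lem:split}
By discarding at most $7m/K$ thin cycles from $\cR$, we can ensure that every connected component of $\Gamma$ has at most $7K$ vertices.
\end{lemma}

\begin{proof}
We first show that a subgraph of $\Gamma$ with $v$ vertices has at most $(1+6/K)v$ edges.
Grow a ball $B$ around one of its vertices until the next layer has at most $|B|/K$ vertices.
This happens at a radius below $r$, as $(1+1/K)^r\ge m$.
At most $6|B|/K$ edges leave $B$.
Suppose that $B$ spans more than $|B|$ edges.
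Take two edges outside a breadth-first search tree of $B$, together with the tree paths from their ends to the center.
These at most $4r+2$ edges outnumber their vertices.
Edges have weight $2$ and vertices have weight at most $2$, so this contradicts Lemma~\ref{lem:peel}(b).
Deleting $B$ and repeating proves the bound.

Now split $\Gamma$, and let $v\le m$ be the number of vertices in its connected components of size at least $K$.
These components have at most $v/K$ parts, which contain at least $v-v/K$ edges.
Hence at most $7v/K$ edges join different parts, and we discard them.
\end{proof}

From here on, $\cR$ and $\Gamma$ refer to what remains.
Properties (a) and (b) of Lemma~\ref{lem:peel} still hold.

\subsection{Trees and Groups}

A \emph{link} of a $2$-cycle $C\in\cR$ is a corner at which two of its sides meet.
A thin cycle has at most two links.
A bend in $\cR$ is thin and has exactly one.
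A thick cycle has at least two links, and each of its sides ends in a link at one end or both.

The vertex of a link has two further edges, which lie in the same live cycles as the two edges of the link.
Either these further edges form a corner of another cycle of $\cR$, the \emph{companion} at this link, or neither of them is used by $\cR$.
A link is \emph{rich} if it has no companion, or if its companion is a $3$-cycle with $\ell\ge3$.

Let $u$ be the number of live edges not used by $\cR$, and let
\[
\sigma=u+\sum_{C}(\ell(C)-2),
\]
where the sum is over the $3$-cycles $C\in\cR$ with $\ell(C)\ge3$.
For $\ell=3,4,5,6$, such a cycle has at most $2,3,4,6$ corners with two live edges, respectively, which is at most $2(\ell-2)$.
An unused live edge has two ends.
Therefore,
\begin{equation}\label{eq:rich}
\text{there are at most $2\sigma$ rich links.}
\end{equation}

A $3$-cycle with $\ell=2$ is the companion at no more than one link.
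A \emph{mark} is a $3$-cycle of $\cR$ that either has $\ell=1$, or has $\ell=2$ and is the companion of a bend.
The live neighbors of a mark lie in one connected component of $\Gamma$, to which we assign the mark.

\begin{lemma}\label{lem:trees}
Every connected component of $\Gamma$ is a tree.
The number of its marks plus the number of its vertices that are $3$-cycles is at most one.
\end{lemma}

\begin{proof}
This is clear if the component has no edges and no marks.
Otherwise, let $j$ be the number in question, and suppose that the component has $k$ more edges than a tree.
Its edges and marks form a set of at most $42K$ cycles with $\slk^*=2-j-2k$.
Lemma~\ref{lem:peel}(a) gives $k=0$ and $j\le1$.
\end{proof}

We refer to these components simply as \emph{trees}.
A tree is \emph{plain} if it has no mark and all its vertices are $2$-cycles.
The weight of the vertices of a tree, minus the weight of its edges and marks, is $2$ for a plain tree and $1$ for any other tree.

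Next, join two thick cycles if they are companions of each other.
Split the resulting graph, and call the parts \emph{groups}.
A group is \emph{complete} if it is an entire connected component.
At most $m/K$ groups are incomplete.
A group $\cH$ \emph{touches} the trees that meet $N^*(\cH)$.
We associate the following numbers with $\cH$:
\begin{itemize}
\item $q_3$ and $q_4$ count its members with three and four sides, and $\lambda$ counts their rich links;
\item $\theta$ counts the distinct thin companions of its members, and $\beta$ counts the bends among these;
\item $t$ counts the companions of its members that are $3$-cycles with $\ell=2$;
\item $n_2$ counts the plain trees that it touches, and $n_1$ counts the other trees that it touches.
\end{itemize}
The group is \emph{active} if $\lambda<\beta+2q_3$.
Its \emph{excess} is $x(\cH)=\beta+n_1-2q_4-\lambda$.

\begin{lemma}\label{lem:groups}
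Let $p$ be the number of plain trees.
The total excess of the active groups is at most $p+3m/K$.
\end{lemma}

\begin{proof}
Fix a group $\cH$.
Let $\cZ(\cH)$ consist of $\cH$, the $t$ companions above, and the edges and marks of all trees that $\cH$ touches.
None of the $t$ companions is a mark, and their live neighbors belong to $N^*(\cH)$.
We have $|\cZ(\cH)|\le7K+28K+28K\cdot7K\le250K^2$.
By Lemma~\ref{lem:peel}(a),
\begin{equation}\label{eq:gamma}
\gamma:=\slk^*(\cZ(\cH))=2n_2+n_1-2q_3-2q_4-t\ge1.
\end{equation}

Call a link of a member of $\cH$ \emph{external} if it does not have a thick companion, and let $y$ be the number of external links.
Since a thin cycle has at most two links and a bend has one,
\[
y\le2\theta-\beta+t+\lambda.
\]
Let $\zeta=1$ if $\cH$ is complete and $y\le1$, and let $\zeta=0$ otherwise.
We claim that
\begin{equation}\label{eq:neighbors}
|N^*(\cH)|\le2+q_3+2q_4-\zeta.
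\end{equation}
To see this, add the members of $\cH$ one at a time along a spanning tree of the group.
Each member after the first has two sides, those at the link to its parent, whose live cycles have already been counted.
This gives $2+q_3+2q_4$.
If $\zeta=1$, then $\cH$ has at least two members, so some leaf $C$ of the spanning tree has no external link.
Every side of $C$ ends in a link, so $N^*(\cH)=N^*(\cH\setminus\{C\})$.
Applying the count to $\cH\setminus\{C\}$ proves \eqref{eq:neighbors}.

The $\theta$ thin companions are distinct edges of the forest $\Gamma$ with both ends in $N^*(\cH)$.
Hence $n_1+n_2\le|N^*(\cH)|-\theta$.
Together with \eqref{eq:gamma} and \eqref{eq:neighbors}, this gives $\gamma\le4+2q_4-2\zeta-2\theta-n_1-t$, and so
\[
x(\cH)\le4-2\zeta-\gamma-(2\theta-\beta+t+\lambda)\le4-2\zeta-y-\gamma.
\]
Thus every group has excess at most $3$.
A complete group has $2\zeta+y\ge2$, so its excess is at most $1$, with equality only if $\gamma=1$.

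It remains to show that at most $p$ complete active groups have excess $1$.
If such a group had $n_2=0$, then \eqref{eq:gamma} would give $n_1=2q_3+2q_4+t+1$.
Then $x(\cH)=1$ would give $\lambda=\beta+2q_3+t$, and the group would not be active.
So every such group touches a plain tree.
If two of them, $\cH$ and $\cH'$, touched the same plain tree, we would have
\[
\slk^*(\cZ(\cH)\cup\cZ(\cH'))\le1+1-2=0,
\]
because the two sets overlap only in the edges and marks of trees touched by both groups.
This contradicts Lemma~\ref{lem:peel}(a).
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $a_k$ and $\bar a_k$ be the numbers of live and dead $k$-cycles in $\cA$.
Let $t_1$ be the number of $3$-cycles in $\cR$ with $\ell=1$, and let $\cR_2$ be the set of $2$-cycles in $\cR$.
We have $w(\cD)=2\bar a_2+\bar a_3$, and counting live edges gives $4a_2+6a_3=u+\sum_{C\in\cR}\ell(C)$.
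Hence
\begin{equation}\label{eq:S}
S:=6|\cA|-2w(\cD\cup\cR)
=2a_2+2\bar a_2+4\bar a_3+\sigma-t_1-\sum_{C\in\cR_2}(4-\ell(C)).
\end{equation}

We bound the terms of the last sum, writing $[\,\cdot\,]$ for an indicator.
If $C$ is thin, then
\[
4-\ell(C)\le1+h(C)+\tfrac12[C\text{ is a bend}]+[C\text{ shares a corner with a dead cycle}].
\]
Indeed, the right-hand side is at least $2$ unless $C$ shares a corner with a live cycle, in which case $\ell(C)\ge3$.
If $C$ is thick, then
\[
4-\ell(C)=h(C)-[C\text{ has four sides}],
\]
since $C$ is opposite except when it has three sides and four live edges.

Every dead cycle has an edge on a cycle of $\cD$.
So at most $\bar a_2+2\bar a_3$ cycles of $\cR$ share a corner with a dead cycle.
If $p'$ is the number of marks, Lemma~\ref{lem:trees} shows that there are $a_2-p-p'$ thin cycles.

The companion of a bend is not thin, as $\Gamma$ has no parallel edges.
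Thus each bend in $\cR$ has a rich link, or has one of the $p'-t_1$ marks with $\ell=2$ as its companion, or is counted by $\beta$ in exactly one group.
By \eqref{eq:rich}, the number of bends in $\cR$ is therefore at most
\[
p'-t_1+2\sigma+\sum_{\cH}(\beta-\lambda).
\]
Substituting these bounds into \eqref{eq:S} and using $p'\ge t_1$, we get
\begin{equation}\label{eq:S2}
S\ge a_2+p+\bar a_2+2\bar a_3-\sum_{C\in\cR_2}h(C)+\sum_{\cH}\Bigl(q_4+\frac{\lambda-\beta}{2}\Bigr).
\end{equation}

For an inactive group, $\sum_{C\in\cH}h(C)\le q_3+q_4\le q_4+(\lambda-\beta)/2$.
We may therefore drop the inactive groups and their members from \eqref{eq:S2}.
Let $\cY$ consist of the members of the active groups and the edges of the trees that these groups touch.
We apply \eqref{eq:cut} to $\cY$.
All live neighbors of $\cY$ lie in those trees, and at most $\sum_{\cH\text{ active}}n_1$ of them are $3$-cycles.
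In each remaining tree, the number of edges is at most the number of vertices that are $2$-cycles.
Consequently, the sum of $h$ over all thin cycles and all members of active groups is at most
\[
a_2+\bar a_2+\tfrac12\bar a_3+\tfrac12\sum_{\cH\text{ active}}n_1.
\]
By Lemma~\ref{lem:groups},
\[
S\ge p-\frac12\sum_{\cH\text{ active}}x(\cH)\ge-\frac{3m}{2K}.
\]

Finally, at most $8m/K$ cycles of $\cO$ lie outside $\cD\cup\cR$.
It follows that $2w(\cO)\le6|\cA|+34m/K$, and so $|\cA|\ge w(\cO)/3-\eps m$.
\end{proof}

\section{Sorting by Reversals}\label{sec:reversals}

We now return to a permutation $\pi$ and its breakpoint graph, and prove our main result.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic polynomial-time algorithm that sorts any permutation $\pi$ with at most $(4/3+\eps)\,d(\pi)$ reversals.
\end{theorem}

The plan is to cut the graph into pieces, solve the small pieces exactly, and apply Corollary~\ref{cor:bgd} to the large ones.
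The savings on the small pieces will pay for all but a few types of hurdles, which we treat separately.

\subsection{Conserved Intervals}

We use the language of conserved intervals \cite{BMS04,BS06}, applied to the unsigned permutation.
An interval of positions $I=[i,j]$ with $i<j$ is \emph{conserved} if $\pi_i,\dots,\pi_j$ are exactly the integers from $\pi_i$ to $\pi_j$, in some order.
Its \emph{frames} are $\pi_i$ and $\pi_j$, and its \emph{direction} is the sign of $\pi_j-\pi_i$.
Let $E[I]$ consist of the $j-i$ black and $j-i$ grey edges between elements of $I$.
This set is balanced and meets the other edges only at the frames.
We write $\cost_s(I)$ for $\cost_s(E[I])$.

A conserved interval is \emph{irreducible} if it is not a concatenation $[i,k]\cup[k,j]$ of two conserved intervals.
Every conserved interval, including $[0,m]$, is a concatenation of irreducible ones.
We identify adjacencies with the conserved intervals $[i,i+1]$.
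An interval lies \emph{strictly inside} $I$ if it is contained in $I$ and contains neither frame of $I$.

Given a signing $s$, a \emph{block} is a conserved interval whose direction equals the sign of both its frames.
A \emph{component} is a block that is not a concatenation of two blocks.
Components are nested or edge-disjoint, and the \emph{own} edges of a component are those in no smaller component.
A component is \emph{unoriented} if it has more than one black edge and all ends of its own black edges have the same sign.
An unoriented component is \emph{minimal} if it contains no other unoriented component.
Let $\mu(s)$ be the number of minimal unoriented components.

\begin{theorem}[Hannenhalli and Pevzner \cite{HP99}; see \cite{BMS04} for the interval formulation]\label{thm:hp}
Every signing $s$ satisfies
\[
\cost(s)+\mu(s)\le d(s)\le\cost(s)+\mu(s)+2,
\]
and a sorting sequence of $d(s)$ signed reversals can be computed in polynomial time.
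\end{theorem}

The exact formula adds to $\cost(s)$ the number of hurdles, which is $\mu(s)$ or $\mu(s)+1$, and a fortress term, which is $0$ or $1$.
We next collect three elementary facts.

\begin{lemma}\label{lem:intervals}
Conserved intervals with a common frame have the same direction.
If $I$ is irreducible and $J$ is conserved, then $I\subseteq J$, or they are edge-disjoint, or $J$ lies strictly inside $I$.
\end{lemma}

\begin{proof}
If two conserved intervals extend to the same side of a common frame, they share the next element, so their values lie on the same side of the frame.
If they extend to different sides, they share only the frame, so their values lie on different sides of it.
In both cases the directions agree.

If the second statement fails, we may assume by symmetry that $I=[i,j]$ and $J=[k,l]$ with $i<k<j\le l$, and that $\pi_i<\pi_k<\pi_j$.
Then $J$ has positive direction, and the elements of $I$ outside $J$ are exactly $\pi_i,\pi_i+1,\dots,\pi_k-1$.
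Hence $[i,k]$ and $[k,j]$ are conserved, a contradiction.
\end{proof}

We may thus call the sign of a frame \emph{right} if it is the direction of the intervals that it frames, and \emph{wrong} otherwise.
To \emph{correct} a conserved interval is to give both its frames the right sign.

\begin{lemma}\label{lem:correct}
Correcting a conserved interval $I$ does not decrease the number of cycles.
If $I$ has a wrong frame and this number does not increase, then both frames were wrong, and after the correction every cycle through one frame also passes through the other.
\end{lemma}

\begin{proof}
Call a corner \emph{mixed} if exactly one of its edges is in $E[I]$.
The signing has two mixed corners at each wrong frame and none elsewhere, and every cycle has an even number of them.
With $z\in\{1,2\}$ wrong frames, the correction therefore affects at most $z$ cycles.
It replaces them by at least one cycle inside $E[I]$ and at least one outside.
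If there is no gain, then $z=2$, and there is exactly one new cycle of each kind.
Each of these contains a corner at both frames.
\end{proof}

We say that $s$ is \emph{flat} on a conserved interval if the sign of every element of the interval equals its direction.

\begin{lemma}\label{lem:parity}
If $s$ is flat on $I$, then $\cost_s(I)$ is even.
If $I$ is an unoriented component, then $\cost_s(I)\ge2$.
In case of equality, $s$ is flat on $I$, and $I$ is irreducible and minimal.
\end{lemma}

\begin{proof}
For the first statement, assume by symmetry that $I$ runs from $0$ to $k$ and that all signs are positive.
Identify $0$ with $k$.
The cycles in $E[I]$ correspond to the cycles of the permutation that maps $x$ to the element standing to the left of $x+1$.
This permutation is a product of two cyclic permutations of length $k$, so it is even.
Hence $k$ minus its number of cycles is even.

Now let $I$ be an unoriented component.
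Contract every maximal concatenation of smaller components to a single element.
This gives a flat interval with the same cycles as the own edges of $I$.
None of them is a $1$-cycle, since a $1$-cycle is itself a component.
So the own edges cost at least $2$.
If $\cost_s(I)=2$, all other cycles in $I$ are $1$-cycles.
The two ends of a $1$-cycle have equal signs, so $s$ is flat on $I$, and $I$ is minimal.
By flatness, any splitting of $I$ into two conserved intervals would be a splitting into two blocks.
Hence $I$ is irreducible.
\end{proof}

\subsection{A Lower Bound}

An extra reversal on top of a cost of at least $3$ is within the ratio $4/3$.
We therefore focus on cost $2$.
A \emph{knot} is an irreducible interval on which the flat signing has cost $2$, while every other signing with right frames has cost at least $3$.

\begin{lemma}\label{lem:knots}
Let $I$ be a knot and let $s$ be flat on $I$.
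Every irreducible interval strictly inside $I$ is an adjacency and a $1$-cycle of $s$.
The remaining edges of $E[I]$ form either one $3$-cycle or two $2$-cycles.
In the latter case, neither cycle passes through both frames of $I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:correct} and the definition of a knot, every conserved interval $J$ strictly inside $I$ has right frames.
So $s$ is flat on $J$, and $\cost_s(J)$ is even.
The first black edge of $I$ lies outside $J$, and by Lemma~\ref{lem:intervals} it is a breakpoint.
Thus $\cost_s(J)\le1$, which forces $\cost_s(J)=0$.
The remaining edges have cost $2$ and contain no $1$-cycle.
This proves the first two statements.

In a flat signing, every edge joins the right-hand corner of one element to the left-hand corner of another.
Both paths between the frames along a cycle in $E[I]$ thus have odd length.
In a $2$-cycle, one of them would be a single edge.
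However, the frames are consecutive neither in position nor in value.
\end{proof}

We call these remaining edges the \emph{body} of the knot, and call $I$ a \emph{$3$-knot} if they form a $3$-cycle.
Distinct knots are edge-disjoint, and a knot on which $s$ is flat is a minimal unoriented component of $s$.
A $3$-knot is \emph{loose} if it is not $[0,m]$ and has no frame in common with another irreducible interval.
A loose knot lies strictly inside some irreducible interval that is not a knot.

Assign each edge to the smallest irreducible interval that contains it and is not a loose knot.
This divides the edges into balanced sets, which we call \emph{pieces}.
Every adjacency is a piece, and all other pieces are simple graphs.
By Lemma~\ref{lem:intervals}, $E[I]$ is a union of pieces for every conserved interval $I$ other than a loose knot.

We \emph{forbid} a cycle if its edge set is the body of a loose knot.
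For a piece $P$ with $m_P$ black edges, let $\delta(P)$ be the minimum of $m_P-|\cA|$ over the packings $\cA$ in $P$ without forbidden cycles.
Let $\kappa$ be the number of knots that are not loose.
The body of each such knot is a piece with $\delta=2$.

\begin{proposition}\label{prop:lower}
We have $d(\pi)\ge\sum_P\delta(P)+\kappa/4$.
\end{proposition}

\begin{proof}
Give each loose knot a penalty of $1$ and each other knot a penalty of $1/4$.
Let $\Psi(s)$ be $\cost(s)$ plus the penalties of the knots on which $s$ is flat.
By Theorem~\ref{thm:hp}, we have $\Psi(s)\le d(s)$.
Choose $s$ to minimize $\Psi$ and, subject to this, the number of wrong frames.
Then $\Psi(s)\le d(\pi)$.
We claim that every irreducible interval $I$ with a wrong frame is a loose knot.

Correcting $I$ adds a total penalty of at most $1$.
Indeed, at most four knots contain a frame of $I$, and if one of them is loose, then it contains $I$ and is the only one.
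By the choice of $s$, the correction cannot increase the number of cycles, and it must make the signing flat on some knot $J$ on which it was not flat before.
By Lemma~\ref{lem:correct}, both frames of $I$ are wrong, and after the correction $E[J]$ contains a cycle through both of them.
Thus $I\subseteq J$.

If $I$ were strictly inside $J$, then $s$ would be a non-flat signing of $J$ with right frames and cost $2$.
This is impossible for a knot.
So $I=J$, and $I$ is a $3$-knot by Lemma~\ref{lem:knots}.

Suppose that $I$ is not loose.
As $0$ and $m$ are never wrong, $I$ shares a frame with another irreducible interval $I'$.
By what we have just shown, $I'$ is also a $3$-knot with two wrong frames.
Correct $I$ and then $I'$.
The second step changes exactly one frame, so it gains a cycle.
At most four knots contain one of the three changed frames, and none of them is loose.
Hence $\Psi$ does not increase, which contradicts the choice of $s$ and proves the claim.

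By the claim, every piece is a union of cycles of $s$.
If a forbidden cycle occurs in $s$, then its knot has right frames and cost $2$, so $s$ is flat on it.
Hence $\cost_s(P)$, together with the penalties incurred by loose knots with bodies in $P$, is at least $\delta(P)$.
If $P$ is the body of a knot that is not loose, then either $\cost_s(P)\ge3$, or $\cost_s(P)=2$ and the penalty $1/4$ is incurred.
Such a piece contributes at least $\delta(P)+1/4$.
Summing over the pieces completes the proof.
\end{proof}

\subsection{The Algorithm}

Knots can be recognized in polynomial time.
A signing of cost at most $2$ on an interval has at most four black edges outside $1$-cycles.
Its signs therefore change at most four times along the interval, and we can list all such signings.
Hence the pieces and the forbidden cycles can also be computed in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
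Let $M=\max\{4,\lceil5/\eps\rceil\}$.
If $d(\pi)\le M$, we find an optimal sequence by exhaustive search, so assume that $d(\pi)>M$.
Call a piece \emph{small} if it has at most $M$ black edges, and \emph{large} otherwise.
The algorithm proceeds as follows.
\begin{enumerate}
\item In each piece $P$, compute a packing $\cA_P$ without forbidden cycles.
For small $P$, exhaustive search gives $m_P-|\cA_P|=\delta(P)$.
For large $P$, Corollary~\ref{cor:bgd} gives $m_P-|\cA_P|\le(4/3+1/M)\delta(P)$.
\item Extend each $\cA_P$ to a partition of $P$, and let $s$ be the resulting signing.
\item For each unoriented component of $s$ that has cost $2$ and is not a knot, replace its signs by a non-flat signing with right frames and cost at most $2$.
Call these intervals \emph{modified}, and let $s'$ be the new signing.
\item Sort $s'$ optimally using Theorem~\ref{thm:hp}.
\end{enumerate}
By Lemma~\ref{lem:parity}, the intervals in Step~3 are irreducible and pairwise edge-disjoint, and $s$ is flat on them.
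As they are not knots, the replacements exist, and they change only interior elements.

Let $\varphi$ be the number of loose knots on which $s$ is flat.
Each of them gives a cycle of $s$ that lies in no $\cA_P$.
Hence
\begin{equation}\label{eq:cost}
\cost(s')\le\cost(s)\le\sum_P(m_P-|\cA_P|)-\varphi.
\end{equation}

It remains to count the minimal unoriented components $I$ of $s'$, which are pairwise edge-disjoint.
No such $I$ lies in a modified interval $J$.
Otherwise, by Lemma~\ref{lem:parity}, $s'$ would be flat on $I$ and all other cycles in $J$ would be $1$-cycles, so $s'$ would be flat on $J$.
By Lemma~\ref{lem:intervals}, each modified interval is thus contained in $I$ or edge-disjoint from it.
In particular, the frames of $I$ are right in $s$, and $\cost_{s'}(I)\le\cost_s(I)$.
There are two cases.

\begin{itemize}
\item \textbf{Case 1: $\cost_{s'}(I)=2$.}\\
Then $s'$ is flat on $I$, so $I$ contains no modified interval.
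Hence $I$ is also an unoriented component of $s$ of cost $2$.
As it was not modified, it is a knot.
At most $\varphi$ such knots are loose.
Each of the others is counted by $\kappa$, and its body is a small piece $P$ with $(\delta(P)+1)/3=1$.

\item \textbf{Case 2: $\cost_{s'}(I)\ge3$.}\\
All adjacencies are $1$-cycles of $s$, so a loose knot with right frames costs at most $2$ in $s$.
Thus $I$ is not a loose knot, and $E[I]$ is a union of pieces.
A large piece has more than $M$ breakpoints, so at most $2d(\pi)/M$ such components contain a large piece.
For each of the others, all its pieces are small and $\sum_{P\subseteq E[I]}\delta(P)\ge\cost_s(I)\ge3$.
\end{itemize}

Adding up the two cases, we obtain
\[
\mu(s')\le\varphi+\frac13\Bigl(\sum_{P\text{ small}}\delta(P)+\kappa\Bigr)+\frac{2d(\pi)}{M}.
\]
Combining this with \eqref{eq:cost}, Theorem~\ref{thm:hp}, and Proposition~\ref{prop:lower} gives
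\begin{align*}
d(s')&\le\Bigl(\frac43+\frac1M\Bigr)\Bigl(\sum_P\delta(P)+\frac\kappa4\Bigr)+\frac{2d(\pi)}M+2\\
&\le\Bigl(\frac43+\frac5M\Bigr)d(\pi)\le\Bigl(\frac43+\eps\Bigr)d(\pi),
\end{align*}
where we used $d(\pi)>M$.
Every step runs in polynomial time for fixed $\eps$.
\end{proof}

\section{Conclusion and Future Work}

We have lowered the approximation ratio for sorting by reversals from $11/8$ to $4/3+\eps$.
The improvement rests on two consequences of the fact that a vertex admits at most two pairings of its edges.
First, the opposite cycles and bends of a packing fit into two packings, which permits exchanges of unbounded size.
Second, cycles that meet at a link have common neighbors, which makes small exchanges more effective than in general set packing.

Several questions remain.
A gap persists between our ratio and the known hardness threshold, which is only slightly above $1$ \cite{BK99}.
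Going below $4/3$ along the present lines would require packing $4$-cycles as well, since an optimal partition may consist entirely of them.
The exponent of our running time grows very quickly with $1/\eps$, and it would be useful to know whether exchanges of constant size, together with minimum cuts, already suffice.
Finally, Theorem~\ref{thm:packing} holds for all simple balanced graphs, so it may help to improve the ratio $11/8$ for unsigned translocations \cite{PZJ20}; this would require a counterpart of Section~\ref{sec:reversals} for that model.

\end{document}
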